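\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\cn}{\cdot\nabla}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\vl}{\widetilde v}
\newcommand{\thl}{\widetilde\theta}
\newcommand{\rt}{\rho^{\mathrm{tot}}}
\newcommand{\Eo}{E_0}
\newcommand{\Et}{E_{t,0}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Second-order accuracy of incompressible approximation]{A Short Proof of the Second-Order Accuracy of the Incompressible Approximation}
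\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Incompressible approximation; compressible Euler equations; convergence rates; Weber formula; initial-boundary value problem.}
\subjclass{35Q31 (Primary) 35L50, 76N15 (Secondary)}

\begin{document}

\begin{abstract}
B.~Cheng proved that the Leray projection of a well-prepared isentropic Euler flow in a bounded domain stays within $O(\ep^2)$ of an incompressible Euler flow, where $\ep$ is the Mach number. We give a short proof of the full theorem, uniform lifespan included, with the error measured in $H^{m-2}$ instead of $H^{m-3}$. Weber's formula writes both divergence-free velocities as the same expression in passive scalars, and a one-term corrector shows that sound changes a passive scalar only by the size of the density variation. A single acoustic energy estimate then bounds that variation. No estimate of the projected equations or of the vorticity equation is needed.
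\end{abstract}
\maketitle

\section{\bf Introduction and Statement of Main Theorem}

In a well-prepared flow at Mach number $\ep\ll1$, sound waves carry velocities of size $\ep$ and reverse direction after times of order $\ep$. They therefore displace a fluid particle by only $O(\ep^2)$. By Kelvin's circulation theorem, the divergence-free part of the velocity is determined by its initial value and the present positions of the particles. So this part, too, should feel the sound only at order $\ep^2$. Cheng \cite{Cheng} proved such an estimate by time-averaging the projected equations. In this article we prove it by making the argument just given rigorous.

\subsection{Main results}
Let $\Omega\subset\mathbb R^N$, $N=2$ or $3$, be a bounded, connected, smooth domain with outward normal $n$. A vector field $w$ is called \emph{tangent} if $w\cdot n=0$ on $\pa\Omega$. We compare the isentropic Euler equations
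\begin{equation}\label{Euler}
\pt\rt+\dv(\rt v)=0,\qquad \pt v+v\cn v+\frac{\nabla\pi(\rt)}{\ep^2\rt}=0,\qquad v\cdot n|_{\pa\Omega}=0,
\end{equation}
where $\pi\in C^\infty(\mathbb R^+)$ and $\pi(1)=\pi'(1)=1$, with the incompressible equations
\begin{equation}\label{inc}
\pt\vl+\vl\cn\vl+\nabla q=0,\qquad \dv\vl=0,\qquad \vl\cdot n|_{\pa\Omega}=0,\qquad \vl_0=\cP v_0 .
\end{equation}
Here $\cP$ is the Leray projection, recalled in Section \ref{sec:proj}. We write $\|\cdot\|_s$ for the norm of $H^s=H^s(\Omega)$ and set
\[
\rho:=\frac{\rt-1}{\ep},\qquad U:=(\rho,v),\qquad \Eo:=\|U(0)\|_m,\qquad \Et:=\|\pt U(0)\|_{m-1}.
\]
Time derivatives at $t=0$ are computed from the data through \eqref{Euler}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $m\ge3$ be an integer. There are positive constants $E^*,T^*,C^*$, depending only on $m$, $\Omega$ and $\pi$, with the following property. Let $\ep>0$, and let $U(0)\in H^m$ satisfy $\Eo\le E^*/\ep$ and the compatibility conditions $\pt^kv(0)\cdot n|_{\pa\Omega}=0$, $0\le k<m$. Then the $H^m$ solutions of \eqref{Euler} and \eqref{inc} exist on $[0,T^*/\Eo]$, and
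\begin{equation}\label{main}
\sup_{[0,T^*/\Eo]}\|\cP v-\vl\|_{m-2}\le C^*\ep^2\,(\Et+\Eo^2)\,\|\cP v_0\|_m .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{Cheng}, which has the $H^{m-3}$ norm on the left. The data need not be well-prepared: $\Et$ may be of order $1/\ep$. The corollary of that theorem in \cite{Cheng} comes out of the same proof, again with one more derivative.

\begin{corollary}\label{cor}
Under the same hypotheses, let $\theta,\thl$ solve $\pt\theta+v\cn\theta=0$ and $\pt\thl+\vl\cn\thl=0$ with the same datum $\theta_0\in H^m$. Then for $0\le t\le T^*/\Eo$, with $C=C(m,\Omega,\pi)$,
\begin{align*}
\ep\|v-\vl\|_{m-2}+\Bigl\|\int_0^t(v-\vl)\Bigr\|_{m-2}&\le C\ep^2(\Et+\Eo^2),\\
\|\theta-\thl\|_{m-2}&\le C\ep^2(\Et+\Eo^2)\|\theta_0\|_m .
\end{align*}
\end{corollary}

\begin{remark}\label{re:local}
As in \cite{Cheng}, we take local existence for fixed $\ep$ as known. For compatible $H^m$ data with $\rt$ and $\pi'(\rt)$ positive on $\overline\Omega$, problem \eqref{Euler} has a unique solution in $\bigcap_{k=0}^mC^k([0,T];H^{m-k})$ for some $T>0$. It continues as long as its $H^m$ norm stays bounded and $\rt$, $\pi'(\rt)$ stay away from zero \cite{Sch}. Problem \eqref{inc} has a unique local solution in $C([0,T];H^m)\cap C^1([0,T];H^{m-1})$, which continues as long as its $H^m$ norm stays bounded \cite{BB,Temam}. We quote no estimate that is uniform in $\ep$.
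\end{remark}

It suffices to treat $\ep=1$. Indeed, $\ep U(\ep t,x)$ and $\ep\vl(\ep t,x)$ solve the two problems with $\ep=1$. This substitution turns $\Eo$, $\Et$, $\cP v_0$ into $\ep\Eo$, $\ep^2\Et$, $\ep\cP v_0$, and so turns each statement above into its case $\ep=1$. \emph{In all proofs we take $\ep=1$.} System \eqref{Euler} then reads
\begin{equation}\label{sys}
\cD U:=\pt U+v\cn U+\sigma\cL U=0,
\end{equation}
where
\[
\cL(r,w):=(\dv w,\nabla r),\qquad \sigma:=\operatorname{diag}\Bigl(1+\rho,\ \frac{\pi'(1+\rho)}{1+\rho}I_N\Bigr).
\]
Since $\sigma=I$ at $U=0$, there is a closed ball $B\subset\mathbb R^{1+N}$ about $0$ on which the diagonal entries of $\sigma$ lie in $[1/2,2]$. Fix $\eta\in(0,1]$ such that $U$ takes values in $B$ whenever $\|U\|_m\le\eta$.

\subsection{Literature}
The incompressible limit for well-prepared data was established by Ebin \cite{Ebin}, Klainerman and Majda \cite{KM} and Schochet \cite{Sch}, among others. For general data in a bounded domain, Secchi \cite{Secchi} proved that $\cP v$ converges, and Cheng \cite{Cheng0} obtained the rate $O(\ep)$. The second-order estimate is due to Cheng \cite{Cheng}, and we know of no other proof of it in this setting.

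Our tools have earlier sources. Formula \eqref{weber} is due to Weber \cite{Weber}. Constantin \cite{Con} based a local theory of the incompressible equations on it and on the identity $\cP(f\nabla g)=-\cP(g\nabla f)$; Pooley and Robinson \cite{PR} did so in Sobolev spaces. Particle trajectories were used to study the incompressible limit in \cite{Ebin,DE}. The corrector of Section \ref{sec:error} is an explicit form of the integration by parts in time of \cite{Cheng0,Cheng}, and the absence of a slow--slow term from the continuity equation is a key observation of \cite{Cheng}. Ou and Wang \cite{OW} recently used correctors built from a Neumann problem to get a first-order rate in the anelastic limit. Section \ref{sec:uniform} follows \cite{Sch,Cheng0,Cheng} in estimating time derivatives and recovering space derivatives from the equations. The rescaling and the difference quotient in time are taken from \cite{Cheng}, and the use of only the highest pure time derivative appears in \cite{Cheng0}. Our contribution is to derive the convergence rate from Weber's formula, which removes most of the earlier argument; see Section \ref{sec:end}.

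\subsection{Slow dynamics and passive scalars}
In \cite{Cheng} the estimate for passive scalars is deduced from the main theorem. We go the other way. Section \ref{sec:proj} expresses $\cP v$ and $\vl$ through passive scalars. Section \ref{sec:error} compares these scalars and finds that the relative error is at most a constant times the density variation. Section \ref{sec:uniform} bounds the density variation, and Section \ref{sec:end} concludes by a continuity argument.

Throughout Sections \ref{sec:proj}--\ref{sec:uniform} we assume that the solutions of Remark \ref{re:local} exist on $[0,T]$ and that, for some number $M$,
\begin{equation}\label{apriori}
\|U\|_m,\ \|\vl\|_m\le M\ \text{ on }[0,T],\qquad M\le\eta,\qquad MT\le1 .
\end{equation}
We put $\mu:=\|\cP v_0\|_m$, so that $\mu\le M$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $m,\Omega,\pi$, and in particular not on $M$ or $T$. We write $a\simeq b$ if $a\lesssim b\lesssim a$.

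\begin{remark}
Products and compositions are estimated by two standard inequalities, proved in the Appendix. For integers $a,b,c$, and for $G$ smooth near $B$,
\begin{align}
\|fg\|_c&\lesssim\|f\|_a\|g\|_b&&\text{if }0\le c\le\min\{a,b\}\text{ and }a+b\ge c+2,\label{prod}\\
\|G(U)-G(0)\|_m&\le C_G\|U\|_m&&\text{if }\|U\|_m\le\eta.\label{comp}
\end{align}
\end{remark}

\section{\bf Projections and a Formula for the Slow Component}\label{sec:proj}

\subsection{Projections and elliptic estimates}
Let $\cQ$ be the $L^2$-orthogonal projection onto $\{\nabla\phi:\phi\in H^1\}$, and let $\cP=1-\cQ$. Thus $\cP$ annihilates gradients, and $\cP w$ is divergence-free and tangent. For a scalar $f$ of mean zero, put $\cK f:=\nabla\phi$, where $\Delta\phi=f$ and $\nabla\phi$ is tangent. Then $\cQ w=\cK\dv w$ for tangent $w\in H^1$.

We use the classical Neumann and div--curl estimates \cite[Ch.~5]{Taylor}, \cite{BB}: for integers $s\ge1$, the projections $\cP,\cQ$ are bounded on $H^s$, and
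\begin{equation}\label{ell}
\|\cK f\|_s\lesssim\|f\|_{s-1},\qquad \|\cP w\|_s\lesssim\|\curl\cP w\|_{s-1}+\|\cP w\|_0 .
\end{equation}
The slow part of a pair $W=(r,w)$ is $\Pi W:=(\bar r,\cP w)$, where $\bar r$ is the mean of $r$ over $\Omega$. Clearly $\cL\Pi=0$. If $W\in H^s$, $s\ge1$, and $w$ is tangent, then the divergence theorem, Poincar\'e's inequality and $\cQ w=\cK\dv w$ give
\begin{equation}\label{fast}
\Pi\cL W=0,\qquad \|(1-\Pi)W\|_s\simeq\|\cL W\|_{s-1}.
\end{equation}

\subsection{Transport and Weber's formula}
In this subsection $b$ is either $v$ or $\vl$.

\begin{proposition}\label{prop:tr}
Let $1\le s\le m$, $\theta_0\in H^s$ and $f\in C([0,T];H^s)$. The equation $\pt\theta+b\cn\theta=f$ with datum $\theta_0$ has a unique solution in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$, and
\[
\|\theta(t)\|_s\lesssim\|\theta_0\|_s+\int_0^t\|f\|_s .
\]
\end{proposition}

\begin{proof}
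On $\mathbb R^N$, for any $b\in C([0,T];H^m)$, this is the standard theorem on linear transport, with constant $C\exp(CT\sup\|b\|_m)$; see \cite{Kato} or \cite[Ch.~3]{BCD}. Extend $b,\theta_0,f$ by a bounded linear extension operator, solve on $\mathbb R^N$, restrict to $\Omega$, and use $MT\le1$. Uniqueness holds because $b$ is tangent, so that $\frac d{dt}\int_\Omega\theta^2=\int_\Omega\theta^2\dv b$ when $f=0$.
\end{proof}

\begin{lemma}[Weber's formula]\label{lem:weber}
For $1\le i\le N$, let $Y_i$ and $g_i$ solve $\pt\theta+b\cn\theta=0$ with data $x_i$ and $(\cP v_0)_i$ respectively. Then
\begin{equation}\label{weber}
\cP b=\cP\sum_ig_i\nabla Y_i ,
\end{equation}
and on $[0,T]$,
\begin{equation}\label{slow}
\|Y_i\|_m\lesssim1,\qquad \|g_i\|_m\lesssim\mu,\qquad \|\cP b\|_m\lesssim\mu .
\end{equation}
\end{lemma}

\begin{proof}
In both cases $\pt b+b\cn b=-\nabla p$ with $p\in C([0,T];H^m)$. For $v$, take $p=\int_1^{1+\rho}\pi'(s)\,ds/s$. For $\vl$, take $p=q$ with mean zero. The field $b$ is tangent and $C^1$ on $[0,T]\times\overline\Omega$, so its flow $\Phi(t,\cdot)$ is a $C^1$ diffeomorphism of $\overline\Omega$. Since $Y$ and $g$ are constant along trajectories, $Y=\Phi^{-1}$ and $g=(\cP v_0)\circ Y$. From $\pt\pa_i\Phi=\pa_i(b\circ\Phi)$ we get
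\[
\pt\bigl[(b\circ\Phi)\cdot\pa_i\Phi\bigr]=\pa_i\bigl[(\tfrac12|b|^2-p)\circ\Phi\bigr].
\]
Integrate in time. As $b(0)-\cP v_0$ is a gradient,
\[
(b\circ\Phi)\cdot\pa_i\Phi=(\cP v_0)_i+\pa_i\psi\qquad\text{for some }\psi(t,\cdot)\in C^1(\overline\Omega).
\]
Compose with $Y$, multiply by $\nabla Y_i$ and sum over $i$. By the chain rule the result is $b=\sum_ig_i\nabla Y_i+\nabla(\psi\circ Y)$, which proves \eqref{weber}.

The first two bounds in \eqref{slow} come from Proposition \ref{prop:tr}. By \eqref{weber}, $\|\cP b\|_0\lesssim\mu$, and $\curl\cP b=\sum_i\nabla g_i\times\nabla Y_i$ has $H^{m-1}$ norm $\lesssim\mu$. The third bound now follows from \eqref{ell}.
\end{proof}

\section{\bf Pointwise-in-time Error Estimates Using a Corrector}\label{sec:error}

The mean $\bar\rho$ is constant in time, and $1+\bar\rho\ge1/2$. We measure the density variation by
\[
\delta:=\sup_{[0,T]}\|\rho-\bar\rho\|_{m-2}.
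\]
Applying $\cK$ to the continuity equation gives
\[
\pt\cK(\rho-\bar\rho)+(1+\bar\rho)\cQ v+\cQ\bigl((\rho-\bar\rho)v\bigr)=0 .
\]
Consequently
\begin{equation}\label{split}
v-\vl=\pt\xi+e,\qquad \xi:=-\frac{\cK(\rho-\bar\rho)}{1+\bar\rho},\qquad e:=\cP v-\vl-\frac{\cQ((\rho-\bar\rho)v)}{1+\bar\rho},
\end{equation}
and by \eqref{ell} and \eqref{prod},
\begin{equation}\label{xi}
\|\xi\|_{m-1}\lesssim\delta,\qquad \|e\|_{m-2}\lesssim\|\cP v-\vl\|_{m-2}+M\delta .
\end{equation}
The field $\xi\in C^1([0,T];H^m)$ plays the role of the displacement caused by sound. Displacing a scalar $\thl$ by $\xi$ changes it by $-\xi\cn\thl$ to first order, and this dictates the corrector.

\begin{lemma}\label{lem:scalar}
Let $\theta,\thl$ be transported by $v,\vl$ from the same datum $\theta_0\in H^m$. Then for $0\le t\le T$,
\[
\|(\theta-\thl)(t)\|_{m-2}\lesssim\|\theta_0\|_m\Bigl(\delta+\int_0^t\|\cP v-\vl\|_{m-2}\Bigr).
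\]
\end{lemma}

\begin{proof}
By linearity we may assume $\|\theta_0\|_m=1$. Then $\|\thl\|_m\lesssim1$ and $\|\pt\thl\|_{m-1}\lesssim M$. Put $z:=\xi\cn\thl$, so that $\|z\|_{m-1}\lesssim\delta$. By \eqref{split} we have $(\pt+v\cn)(\theta-\thl)=-(\pt\xi+e)\cn\thl$. Adding $z$ cancels the term with $\pt\xi$:
\[
(\pt+v\cn)(\theta-\thl+z)=-e\cn\thl+\xi\cn\pt\thl+v\cn z .
\]
By \eqref{prod} and \eqref{xi}, the right side lies in $C([0,T];H^{m-2})$, and its $H^{m-2}$ norm is $\lesssim\|\cP v-\vl\|_{m-2}+M\delta$. Apply Proposition \ref{prop:tr} with $s=m-2$ and datum $z(0)$, use $MT\le1$, and subtract $z(t)$.
\end{proof}

\begin{theorem}[The density variation bounds the error]\label{thm:error}
Under \eqref{apriori},
\[
\sup_{[0,T]}\|\cP v-\vl\|_{m-2}\lesssim\mu\,\delta .
\]
\end{theorem}

\begin{proof}
Let $Y,g$ and $\widetilde Y,\widetilde g$ be the functions of Lemma \ref{lem:weber} for $v$ and $\vl$. Subtract the two formulas \eqref{weber}. Since $\cP$ annihilates $\nabla\bigl(\widetilde g_i(Y_i-\widetilde Y_i)\bigr)$,
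\[
\cP v-\vl=\cP\sum_i\Bigl[(g_i-\widetilde g_i)\nabla Y_i-(Y_i-\widetilde Y_i)\nabla\widetilde g_i\Bigr].
\]
By \eqref{prod}, \eqref{slow} and Lemma \ref{lem:scalar}, at each time $t$,
\[
\|\cP v-\vl\|_{m-2}\lesssim\|g-\widetilde g\|_{m-2}+\mu\|Y-\widetilde Y\|_{m-2}\lesssim\mu\delta+\mu\int_0^t\|\cP v-\vl\|_{m-2}.
\]
Gronwall's inequality and $\mu T\le1$ finish the proof.
\end{proof}

\section{\bf Uniform Estimates of the Fast Component}\label{sec:uniform}

It remains to control the fast part $(1-\Pi)U=(\rho-\bar\rho,\cQ v)$. Errors of size $M^2$ are harmless, so we work with
\[
F(t):=\|(1-\Pi)U(t)\|_m+M^2 .
\]
Write the operator in \eqref{sys} as $\cD=\pt+\cL+A\nabla$, where
\[
A\nabla=\sum_jA_j(U)\pa_j:=v\cn+(\sigma-I)\cL .
\]
The matrices $A_j$ are smooth near $B$ and vanish at $0$. We first show that $F$ can be measured by any one time derivative of $U$.

\begin{lemma}\label{lem:equiv}
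Under \eqref{apriori}, at each time and for each $1\le k\le m$,
\[
\|\pt^kU\|_{m-k}+M^2\simeq F,\qquad \|\pt^kA\|_{m-k}\lesssim F .
\]
\end{lemma}

\begin{proof}
By \eqref{comp}, $\|A\|_m\lesssim M$. For $1\le k\le m$, $\pt^kA$ is a sum of terms $A^{(l)}(U)[\pt^{k_1}U,\dots,\pt^{k_l}U]$ with $k_i\ge1$ and $\sum k_i=k$. Hence \eqref{prod} and \eqref{comp} give
\begin{equation}\label{A}
\|\pt^kA\|_{m-k}\lesssim\max_{1\le j\le k}\|\pt^jU\|_{m-j},\quad\text{provided this maximum is }\lesssim1 .
\end{equation}
Let $0\le k<m$, and suppose that $\|\pt^jU\|_{m-j}\lesssim M$ for $0\le j\le k$; this is true for $k=0$. Then \eqref{sys}, Leibniz' rule, \eqref{prod} and \eqref{A} give
\begin{equation}\label{step}
\|\pt^{k+1}U+\cL\pt^kU\|_{m-k-1}=\|\pt^k(A\nabla U)\|_{m-k-1}\lesssim M^2,
\end{equation}
and so $\|\pt^{k+1}U\|_{m-k-1}\lesssim M$. By induction, \eqref{step} holds for all $0\le k<m$, and the proviso in \eqref{A} is always met.

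Put $F_k:=\|(1-\Pi)\pt^kU\|_{m-k}+M^2$, so that $F_0=F$. For $0\le k<m$ the field $\pt^kv\in H^1$ is tangent, so \eqref{fast} applies to $\pt^kU$. Its first part and \eqref{step} give $\|\Pi\pt^{k+1}U\|_{m-k-1}\lesssim M^2$. Using in turn its second part, \eqref{step} and this last bound,
\[
F_k\simeq\|\cL\pt^kU\|_{m-k-1}+M^2\simeq\|\pt^{k+1}U\|_{m-k-1}+M^2\simeq F_{k+1}.
\]
This proves the first claim, and \eqref{A} then gives the second.
\end{proof}

Thus one $L^2$ estimate, for $\pt^mU$, is enough.

\begin{theorem}[Uniform estimate]\label{thm:fast}
Under \eqref{apriori},
\[
\sup_{[0,T]}F\lesssim F(0)\lesssim\min\{\Eo,\Et\}+M^2 .
\]
\end{theorem}

\begin{proof}
The second inequality follows from the definition of $F$ and from Lemma \ref{lem:equiv} with $k=1$.

For the first, let $W=(r,w)\in C([0,t];H^1)\cap C^1([0,t];L^2)$ with $w$ tangent. Then $\int_\Omega W\cdot\cL W=\int_\Omega\dv(rw)=0$. Since $v$ is also tangent,
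\[
\frac d{dt}\int_\Omega\sigma^{-1}W\cdot W=2\int_\Omega\sigma^{-1}W\cdot\cD W+\int_\Omega\Bigl(\pt\sigma^{-1}+\sum_j\pa_j(v_j\sigma^{-1})\Bigr)W\cdot W .
\]
The matrix in parentheses is $O(M)$ pointwise and $MT\le1$, so
\begin{equation}\label{energy}
\|W(t)\|_0\lesssim\|W(0)\|_0+\int_0^t\|\cD W\|_0 .
\end{equation}
Formally, applying $\pt^m$ to $\cD U=0$ gives $\cD\pt^mU=R$, where
\[
R:=-\sum_{k=1}^m\binom mk(\pt^kA)\nabla\pt^{m-k}U .
\]
The factors of the $k$th term lie in $H^{m-k}$ and $H^{k-1}$, and these exponents add up to $m-1\ge2$. So \eqref{prod}, Lemma \ref{lem:equiv} and $F\lesssim M$ yield $\|R\|_0\lesssim MF$.

As $\pt^mU$ is only in $L^2$, we apply \eqref{energy} to $W_h:=d_h\pt^{m-1}U$, where $d_hf:=(f(\cdot+h)-f)/h$ is the difference quotient in time and $0<h<T-t$. Apply $d_h\pt^{m-1}$ to $\cD U=0$ and use $d_h(fg)=(d_hf)\,g(\cdot+h)+f\,d_hg$. This writes $\cD W_h$ as a finite sum of products. In each product, for some $1\le k\le m$, the factors converge as $h\to0$ to $\pt^kA$ in $H^{m-k}$ and to $\nabla\pt^{m-k}U$ in $H^{k-1}$, uniformly on $[0,t]$. Hence $\cD W_h\to R$ and $W_h\to\pt^mU$ in $C([0,t];L^2)$. Passing to the limit in \eqref{energy} and using Lemma \ref{lem:equiv} with $k=m$, we get
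\[
F(t)\lesssim\|\pt^mU(t)\|_0+M^2\lesssim F(0)+M\int_0^tF\qquad(t<T).
\]
Gronwall's inequality, $MT\le1$ and the continuity of $F$ complete the proof.
\end{proof}

\section{\bf Proof of the Main Theorem and Concluding Remarks}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\ep=1$. If $\Eo=0$, both solutions vanish, so assume $\Eo>0$. Let $X(t):=\max\{\|U(t)\|_m,\|\vl(t)\|_m\}$. We have
\[
X\lesssim|\bar\rho|+\|\cP v\|_m+\|\vl\|_m+F,\qquad |\bar\rho|+\mu\lesssim\Eo .
\]
By \eqref{slow} and Theorem \ref{thm:fast}, there is therefore $C_1=C_1(m,\Omega,\pi)\ge1$ such that $X(0)\le C_1\Eo$ and
\begin{equation}\label{boot}
\eqref{apriori}\quad\Longrightarrow\quad X\le C_1(\Eo+M^2)\ \text{ on }[0,T].
\end{equation}
Choose
\[
M:=4C_1\Eo,\qquad T^*:=\frac1{4C_1},\qquad E^*:=\frac{\eta}{16C_1^2}.
\]
For $\Eo\le E^*$ and $T\le T^*/\Eo$ we have $M\le\eta$, $MT\le1$ and $M^2\le\Eo$. So if $X\le M$ on $[0,T]$, then \eqref{boot} gives $X\le M/2$ there. Since $X$ is continuous and $X(0)\le M/4$, Remark \ref{re:local} shows that both solutions exist and satisfy \eqref{apriori} with $T=T^*/\Eo$. Now Theorem \ref{thm:fast} gives
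\begin{equation}\label{final}
\delta\le\sup_{[0,T]}F\lesssim\Et+\Eo^2,
\end{equation}
and Theorem \ref{thm:error} gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:error}, $\|v-\vl\|_{m-2}\lesssim F+\mu\delta$ and $\int_0^T\|\cP v-\vl\|_{m-2}\lesssim\delta$. With the latter bound, \eqref{split} and \eqref{xi} give $\|\int_0^t(v-\vl)\|_{m-2}\lesssim\delta$, and Lemma \ref{lem:scalar} gives $\|\theta-\thl\|_{m-2}\lesssim\delta\|\theta_0\|_m$. Now use \eqref{final} and $\mu\le1$.
\end{proof}

We close by comparing the two proofs. Both quote the same kinds of classical results: local existence, elliptic regularity and linear transport estimates. The error estimate in \cite{Cheng} passes through the projected equation, the cancellation of its fast--fast term, a bound on the time average of its slow--fast term, an abstract stability lemma, and an energy estimate in an inner product built from the curl. Here these steps are replaced by Weber's formula and the scalar computation of Lemma \ref{lem:scalar}. The same formula bounds $\cP v$ and $\vl$ in $H^m$, so the vorticity estimate is not needed either. What is left of the uniform estimates is one linear Gronwall inequality for one quantity $F$, in the original unknowns. It replaces a change to the pressure variable, energy estimates for $m+1$ time derivatives, and two comparison arguments for differential inequalities.

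The proof also accounts for the form of \eqref{main}. The factor $\|\cP v_0\|_m$ appears because \eqref{weber} is linear in $g$, and the factor $\ep^2(\Et+\Eo^2)$ is the bound for the variation of $\rt$.

\section*{\bf Appendix}

To prove \eqref{prod}, expand a derivative of $fg$ of order at most $c$ by Leibniz' rule. Each term is the product of a function in $H^i$ and a function in $H^j$, with $i,j\ge0$ and $i+j\ge2$. If $\max\{i,j\}\ge2$, use $H^2\subset L^\infty$. Otherwise $i=j=1$, and we use $H^1\subset L^4$.

For \eqref{comp}, first note that $|G(U)-G(0)|\le C_G|U|$. A derivative of $G(U)$ of order $k\in[1,m]$ is a sum of terms $G^{(l)}(U)[\pa^{\alpha_1}U,\dots,\pa^{\alpha_l}U]$ with $l\ge1$ and $\sum|\alpha_i|=k$. The factor $G^{(l)}(U)$ is bounded. By \eqref{prod}, multiplication maps $H^{m-i}\times H^{m-j}$ boundedly into $H^{m-i-j}$ when $i+j\le m$. So each term has $L^2$ norm at most $C_G\|U\|_m^l\le C_G\|U\|_m$.

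\end{document}
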